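# Controlling Anharmonic Networks: A Necessary and Sufficient Condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study particles in $\mathbb R^d$ that are coupled by anharmonic springs along the edges of an arbitrary connected graph and driven by heat baths at some vertices. We show that Hörmander's bracket condition fails at a point of phase space if and only if two particles are locked there, so that no driving force changes their relative position. The potentials need not be polynomials, and all the springs may be identical. When parallel springs cannot cancel, we compute the span of the brackets at every point. For identical oscillators, controllability then becomes an explicit property of the graph. We also show that a confining analytic network of this kind has at most one absolutely continuous steady state, however symmetric it is.

## 1 Introduction

Place a particle at each vertex of a finite graph $(\mathcal V,\mathcal E)$ and a spring on each edge, and attach heat baths to the particles in a set $\mathcal V_*\subset\mathcal V$. The usual route to uniqueness of the steady state goes through Hörmander's bracket condition. This condition was established for chains in [EPR], and harmonic networks were analyzed in [EZ, Ca].

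Two sufficient criteria are known for general graphs. Cuneo and Eckmann [CE] treat 1D particles with polynomial interactions of degree at least 3. They require that the neighbors of the particles already controlled can be told apart by the springs attaching them to these particles. Cuneo, Eckmann, Hairer and Rey-Bellet [CEHR] allow any dimension and non-polynomial potentials, but each controlled particle can pass control on to only one neighbor. Both criteria stop at once if a single bath particle has two identically attached neighbors. In other directions, Sarychev [Sa] treated a ring with a generic potential and found invariant planes for special potentials, and Mertz, Nersesyan and Rissel [MNR] recently obtained controllability from one particle for singular interactions.

We give a condition that is both necessary and sufficient. Our main result (Theorem 5.1) is the following:

> *If every particle is joined to a bath by a path of anharmonic springs, then Hörmander's condition holds at $x$ if and only if no two particles are locked at $x$.*

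In particular, it holds wherever the velocities are pairwise distinct. For $d=1$, this covers all non-quadratic analytic springs. For $d\ge2$, it covers all non-quadratic rotation-invariant analytic springs, among others. The pinning potentials and the springs off these paths are arbitrary smooth functions. The one exception is that, if the paths must use cubic springs, we need the total potential to be analytic and bounded below. Neither of these two requirements can be dropped (Example 8.1). The criterion of [CE] is recovered in its full generality (Remark 5.2).

If springs acting in parallel cannot cancel, locking occurs exactly on explicit affine subspaces, and the brackets at $x$ span the tangent space of the smallest one through $x$ (Theorem 5.5). For identical oscillators, controllability can then be decided from the graph in polynomial time (Corollary 7.2). For instance, a rectangular lattice of identical quartic springs with one bath at a corner is controllable if and only if it is not a square.

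The consequences for steady states are in Section 6. We do not address the existence of steady states at unequal temperatures.

## 2 The system

Particle $v$ has mass $m_v>0$, position $q_v\in\mathbb R^d$ and momentum $p_v\in\mathbb R^d$. The phase space is $\Omega=\mathbb R^{2d|\mathcal V|}$, with points $x=(q,p)$, and
$$
H=\sum_{v}\frac{|p_v|^2}{2m_v}+W(q),\qquad W(q)=\sum_vU_v(q_v)+\sum_{\{v,w\}\in\mathcal E}V_{vw}(q_v-q_w).
$$
All potentials are smooth, $V_{wv}(z)=V_{vw}(-z)$, and $V_{vw}=0$ if $\{v,w\}\notin\mathcal E$. "Analytic" always means real analytic.

Let $X_H$ be the Hamiltonian vector field. For a function $f$ we write $\dot f=X_Hf=\{f,H\}$. Thus $\dot q_v=p_v/m_v$ and $\ddot q_v=-\nabla_vW/m_v$ are functions on $\Omega$.

Each $c\in\mathcal V_*$ has a friction $\gamma_c>0$, a temperature $T_c>0$ and an independent Brownian motion $\omega_c$. The dynamics is
$$
dx=X_0\,dt+\sum_{c\in\mathcal V_*}\sqrt{2\gamma_cm_cT_c}\;d\omega_c\cdot\partial_{p_c},\qquad X_0=X_H-\sum_{c\in\mathcal V_*}\gamma_c\,p_c\cdot\partial_{p_c}.\tag{2.1}
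$$
The associated control system, with the friction absorbed into the controls, is
$$
\frac{dx}{dt}=X_H+\sum_{c\in\mathcal V_*}u_c(t)\cdot\partial_{p_c}.\tag{2.2}
$$
We call $X_H$ and the $\partial_{p_c^i}$, $c\in\mathcal V_*$, the *generators*.

**Definition 2.1.** As in [CE], $\mathcal M$ is the smallest Lie algebra of vector fields that contains the $\partial_{p_c^i}$, $c\in\mathcal V_*$, and is stable under $[\,\cdot\,,X_0]$ and under multiplication by smooth functions. Let $\mathcal M(x)=\{Y(x):Y\in\mathcal M\}$. *Hörmander's condition* holds at $x$ if $\mathcal M(x)=\Omega$. We call the network *controllable* if it holds at every $x$.

Replacing $X_0$ by $X_H$ does not change $\mathcal M$.

**Definition 2.2.** A potential $V$ on $\mathbb R^d$ is *strongly anharmonic* if at every point $z$:

1. some derivative of $V$ of order at least 4 is non-zero;
2. the matrices $\nabla^2\partial^\alpha V(z)$, $|\alpha|\ge1$, have no common invariant subspace other than $0$ and $\mathbb R^d$.

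It is *anharmonic* if it is strongly anharmonic, or if $d=1$ and at every point some derivative of order at least 3 is non-zero.

Condition 2 is empty for $d=1$. For analytic $V$, it says that $V$ is not of the form $V_1(z')+V_2(z'')$ plus a quadratic polynomial, for a non-trivial orthogonal splitting $z=(z',z'')$. If $V(z)=\varphi(|z|^2)$ is analytic and not quadratic, then $\partial_1\partial_2V=4z_1z_2\varphi''$ is non-constant in every orthonormal frame, so $V$ is strongly anharmonic.

**Assumption 2.3.** At least one of the following holds.

- (a) Every particle is joined to $\mathcal V_*$ by a path of strongly anharmonic springs.
- (b) Every particle is joined to $\mathcal V_*$ by a path of anharmonic springs, all potentials are analytic, and $W$ is bounded below.

**Definition 2.4.** Let $I_x$ be the set of $f\in C^\infty(\Omega)$ such that
$$
(Y_1\cdots Y_kf)(x)=0\quad\text{for all }k\ge0\text{ and all generators }Y_1,\dots,Y_k.
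$$
Two particles $v\ne w$ are *locked at $x$* if the components of $\dot q_v-\dot q_w$ belong to $I_x$.

To see what this means, evaluate $\dot q_v-\dot q_w$ at the end of a trajectory of (2.2) that starts at $x$ and has piecewise constant controls. Expand the result in the durations of the pieces. Locking means that all these Taylor series vanish. For analytic potentials, it therefore means that $q_v-q_w$ remains constant whatever the controls are.

## 3 Strategy

A bracket computation made at the single point $x$ is sensitive to accidental coincidences, such as two neighbors passing through the same position. We avoid this by computing modulo $I_x$, where only the identities that persist under the dynamics are visible. In this section and the next, $x$ is fixed and $I=I_x$.

**Lemma 3.1.** *The set $I$ is a prime ideal of $C^\infty(\Omega)$, preserved by $X_H$ and by $\mathcal M$. If $Yf\in I$ for every generator $Y$, then $f-f(x)\in I$.*

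*Proof.* By the Leibniz rule, $I$ is an ideal. The vector fields preserving $I$ form a Lie algebra and a $C^\infty$-module, and they include the generators. Hence they include $\mathcal M$. The last assertion follows from the definition.

For each finite sequence of generators, the formal expression
$$
f\mapsto(e^{s_1Y_1}\cdots e^{s_kY_k}f)(x)
$$
is a ring homomorphism into the integral domain $\mathbb R[[s_1,\dots,s_k]]$, and it kills $I$. If $f,g\notin I$, concatenate a sequence witnessing $f\notin I$ with one witnessing $g\notin I$. Both $f$ and $g$ then have non-zero image, so $fg\notin I$. ∎

Let $K$ be the field of fractions of $C^\infty(\Omega)/I$. We denote by $\bar f$ the image of $f$ in $K$, and use the same notation componentwise for vector fields and differentials. Note that $f(x)\ne0$ implies $\bar f\ne0$.

**Definition 3.2.** A vector field $Z$ is *admissible* if $\bar Z$ is in the $K$-span of $\{\bar Y:Y\in\mathcal M\}$. A function is admissible if its Hamiltonian vector field is. An *admissible covector* is a $K$-linear combination of the $\overline{df}$ with $f$ admissible. A particle $v$ is *controlled* if the components of $q_v$ are admissible.

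**Lemma 3.3.** *The admissible vector fields form a Lie algebra that is stable under $[X_H,\,\cdot\,]$. Each admissible $Z$ preserves $I$ and satisfies $Z(x)\in\mathcal M(x)$.*

*Proof.* Let $r=\dim\mathcal M(x)$. The functions $\eta(Y_0,\dots,Y_r)$, with $\eta$ an $(r+1)$-form and $Y_j\in\mathcal M$, vanish at $x$. By the Leibniz rule for Lie derivatives, their span is stable under the generators, so they belong to $I$. Hence the image of $\mathcal M$ has rank at most $r$ over $K$.

Choose $Y_1,\dots,Y_r\in\mathcal M$ having an $r\times r$ minor $\Delta$ with $\Delta(x)\ne0$. Their images form a basis. By Cramer's rule, $Z$ is admissible if and only if $\Delta Z\in\mathcal N$, where
$$
\mathcal N=\mathcal M+\{\text{vector fields with coefficients in }I\}.
$$
This gives $Z(x)\in\mathcal M(x)$. It also gives $ZI\subset I$, since $I$ is prime. By Lemma 3.1, $\mathcal N$ is a Lie algebra stable under $[X_H,\,\cdot\,]$. The remaining claims follow from
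$$
[\Delta Z,\Delta Z']=\Delta^2[Z,Z']+\Delta(Z\Delta)Z'-\Delta(Z'\Delta)Z,\qquad [X_H,\Delta Z]=\Delta[X_H,Z]+\dot\Delta Z.\qquad∎
$$

We will use the following consequences without further mention.

- A function $f$ is admissible as soon as $\overline{df}$ is an admissible covector. In particular, smooth functions of admissible functions are admissible.
- If $f$ and $g$ are admissible, so are $\dot f$ and $\{f,g\}$.
- The bath particles are controlled. If $v$ is controlled, the components of $p_v$ are admissible.
- If all particles are controlled, Hörmander's condition holds at $x$.

It remains to show that only locking can prevent control from spreading along an anharmonic spring.

## 4 The neighbors of a controlled set

We omit the argument $q_w-q_b$ of $V_{wb}$ and of its derivatives. The following notion is needed only for cubic springs.

**Definition 4.1.** Let $d=1$. A set $\mathcal T\subset\mathcal V$ is a *cluster* if there are real numbers $a_w$ such that, with $y_w=q_w-a_w$, both $\sum_{w\in\mathcal T}m_wy_w$ and $\sum_{w\in\mathcal T}m_wy_w^2$ are admissible.

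**Theorem 4.2.** *Let $C$ be a set of controlled particles and let $S=\mathcal V\setminus C$. Let $v\in S$ and $c\in C$ be such that $V_{vc}$ is anharmonic. If $v$ is not controlled, then there is a $w\in S\setminus\{v\}$ for which one of the following holds.*

*(i) The particles $v$ and $w$ are locked at $x$, and for all $|\alpha|\ge2$,*
$$
m_v^{-1}\partial^\alpha V_{vb}=m_w^{-1}\partial^\alpha V_{wb}\quad\text{at }x,\text{ for all }b\in C.\tag{4.1}
$$

*(ii) We have $d=1$, (4.1) holds for $\alpha=3$, and both its sides vanish for $\alpha\ge4$. Moreover, $v$ belongs to a cluster $\mathcal T\subset S$, and there is a $\kappa\neq0$ such that, at $x$, $V_{uc}'''=\kappa m_u$ and $V_{uc}^{(j)}=0$ for all $u\in\mathcal T$ and $j\ge4$.*

The proof needs some facts about formal power series. Let $k$ be a field of characteristic zero, and let
$$
\mathcal A=k[[t_1,\dots,t_d]]/k
$$
be the space of series modulo constants. A sequence in $\mathcal A$ converges if each coefficient is eventually constant. The derivatives $\partial_i$ act on $\mathcal A$ and are surjective. The commutative product
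$$
g*h=\nabla g\cdot\nabla h
$$
is well defined and continuous. We have $t_i*g=\partial_ig$. With $e=\frac12\sum_it_i^2$, the map $g\mapsto e*g=t\cdot\nabla g$ is injective, and its eigenvectors are the homogeneous polynomials.

**Definition 4.3.** For a finite set $S$, a *subalgebra* of $\mathcal A^S$ is a closed subspace that is stable under the $\partial_i$ and $*$, acting componentwise. We write $\pi_v$ for the projection on the component $v$.

These spaces are linearly compact, so projections and finite sums of closed subspaces are closed [Kö, §10]. In particular, the projection of a subalgebra is a subalgebra.

**Lemma 4.4.** *(i) If a non-zero subspace $\mathcal I\subset\mathcal A$ satisfies $\mathcal A*\mathcal I\subset\mathcal I$, then $\mathcal I=\mathcal A$.*

*(ii) Every subalgebra $\mathcal B\subsetneq\mathcal A$ is annihilated by a constant-coefficient operator $P(\partial)$ that does not annihilate $\mathcal A$.*

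*Proof.* (i) The space $\mathcal I$ is stable under the $\partial_i$, so it contains a $g$ with, say, $\partial_1g(0)\ne0$. For any $f$, the equation $\nabla g\cdot\nabla h=f$ can then be solved for $h$ order by order in $t_1$.

(ii) Since $\mathcal B$ is closed and proper, it is annihilated by a functional $g\mapsto(P(\partial)g)(0)$ with $P\ne0$ and $P(0)=0$. Applying this functional to all derivatives of $g$ gives $P(\partial)g=0$. On the other hand, $P(\partial)\exp(\xi\cdot t)\ne0$ in $\mathcal A$ whenever $P(\xi)\ne0$. ∎

**Lemma 4.5.** *Let $\mathcal B\subset\mathcal A$ be a subalgebra, and let $J=\{\nabla^2g(0):g\in\mathcal B\}$.*

*(i) If $A,B\in J$, then $AB+BA\in J$.*

*(ii) If $J$ contains all symmetric matrices, and some element of $\mathcal B$ is not a polynomial of degree at most 2, then $\mathcal B=\mathcal A$.*

*(iii) If $d=1$ and $\mathcal B\ne\mathcal A$, then $\mathcal B$ consists of polynomials of degree at most 2.*

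*Proof.* Let $\mathcal B^+$ be the sum of $\mathcal B$ and the linear functions. It is a subalgebra with the same $J$. Given $A,B\in J$, take elements of $\mathcal B^+$ with no linear term and with Hessians $A$ and $B$. Their product has Hessian $AB+BA$, which proves (i).

For (ii), it suffices to show that $\mathcal B^+=\mathcal A$, because $\partial_1\mathcal B^+\subset\mathcal B$. There is an element $g=e+e_j+\cdots$ of $\mathcal B^+$, where $e_j$ is homogeneous of degree $j\ge3$ and the dots denote higher-order terms. Since
$$
g*g-2g=(2j-2)e_j+\cdots,
$$
we can remove $e_j$ without leaving $\mathcal B^+$. Repeating this and passing to the limit gives $e\in\mathcal B^+$. Applying polynomials in the operator $t\cdot\nabla$ and using closedness again, we find that $\mathcal B^+$ contains the homogeneous parts of its elements.

In particular, $\mathcal B^+$ contains all quadratic forms. It is therefore stable under $At\cdot\nabla$ for symmetric $A$, and by taking commutators, for all $A\in\mathfrak{gl}_d$. The homogeneous polynomials of a given degree form an irreducible $\mathfrak{gl}_d$-module, so $\mathcal B^+$ contains all of them as soon as it contains a non-zero one. By hypothesis this happens in some degree at least 3, and hence, by differentiation, in degree 3. Since $t_1^3*t_1^j=3j\,t_1^{j+1}$, it happens in every degree. This proves (ii).

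If $d=1$ and $g\in\mathcal B$ has a non-zero coefficient of degree at least 3, then some derivative of $g$ has non-zero Hessian at 0. Thus (iii) follows from (ii). ∎

**Proposition 4.6.** *Let $k=\mathbb R$, let $V$ be strongly anharmonic, and let $z\in\mathbb R^d$. The subalgebra generated by the Taylor series of the $\partial_iV(z+t)$ is $\mathcal A$.*

*Proof.* The space $J$ contains the $\nabla^2\partial^\alpha V(z)$, $|\alpha|\ge1$, so it has no non-trivial invariant subspace. Some $g=\partial^\alpha V(z+t)$ with $|\alpha|\ge1$ has a non-zero cubic part $\chi$. For every $a\in\mathbb R^d$,
$$
\nabla^2\chi(a)=\nabla^2(a\cdot\nabla g)(0)\in J.
$$
By Lemma 4.5(i) and Lemma A.1, $J$ contains all symmetric matrices. Now apply Lemma 4.5(ii). ∎

The next proposition separates the neighbors from one another.

**Proposition 4.7.** *Let $\mathcal B\subset\mathcal A^S$ be a subalgebra with $\pi_v\mathcal B=\mathcal A$, and let*
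$$
[v]=\{w\in S: g_w=g_v\text{ for all }g\in\mathcal B\}.
$$
*Then $h\mathbf 1_{[v]}\in\mathcal B$ for every $h\in\mathcal A$.*

*Proof.* Fix $w\notin[v]$. By Lemma 4.4(i), the space $\{g_v:g\in\mathcal B,\ g_w=0\}$ is either $0$ or $\mathcal A$. We show that it is not $0$.

If it were, $g_w\mapsto g_v$ would define a linear surjection $\phi:\pi_w\mathcal B\to\mathcal A$ respecting $*$ and the $\partial_i$. Lemma 4.4(ii) then forces $\pi_w\mathcal B=\mathcal A$, and Lemma 4.4(i) forces $\ker\phi=0$. We claim that $\phi$ is the identity.

For all $g$ we have $\phi(t_i)*\phi(g)=\partial_i\phi(g)=t_i*\phi(g)$. Choosing $\phi(g)=e$ gives $\phi(t_i)=t_i$. Hence $\partial_i\phi(e)=t_i$ in $\mathcal A$, so $\phi(e)=e+a\cdot t$ for some $a\in k^d$. If $a_i\ne0$, then
$$
\phi(e)*\log(1+t_i/a_i)=1,
$$
which is zero in $\mathcal A$. This is impossible, because multiplication by $\phi(e)$ is conjugate to multiplication by $e$, which is injective. Thus $\phi(e)=e$, and $\phi$ preserves the homogeneous polynomials of each degree.

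Let $g$ be homogeneous of degree $j\ge2$, and suppose that $\phi$ is the identity in degree $j-1$. Then all the $\partial_i(\phi(g)-g)$ vanish in $\mathcal A$, so $\phi(g)=g$ by homogeneity. By induction, $\phi$ fixes all polynomials. Its graph is closed, being a projection of $\mathcal B$, so $\phi$ is the identity. This contradicts $w\notin[v]$.

For each $w\notin[v]$ we can therefore choose $g^{(w)}\in\mathcal B$ with $g^{(w)}_v=t_1$ and $g^{(w)}_w=0$. Multiply any $g\in\mathcal B$ successively by all these elements. The result is $(\partial_1^rg_v)\mathbf 1_{[v]}$, where $r=|S\setminus[v]|$, and $\partial_1^rg_v$ is an arbitrary element of $\mathcal A$. ∎

*Proof of Theorem 4.2.* We consider tuples $g=(g_w)_{w\in S}$, where $g_w$ is a smooth function of the differences $q_w-q_b$, $b\in C$. Set
$$
(\partial_ig)_w=\partial_{q_w^i}g_w,\qquad(g*h)_w=\nabla_wg_w\cdot\nabla_wh_w,\qquad F_g=\sum_{w\in S}m_wg_w.
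$$
Let $\Psi$ be the real vector space generated under these two operations by the tuples
$$
g^{b,i}=(m_w^{-1}\partial_iV_{wb})_{w\in S},\qquad b\in C,\ 1\le i\le d.
$$
Then $F_g$ is admissible for all $g\in\Psi$. Indeed, $F_{g^{b,i}}$ differs from $\dot p_b^i$ by a function of the positions in $C$, and
$$
F_{\partial_ig}=-\sum_{b\in C}\{F_g,p_b^i\},\qquad F_{g*h}=\Big\{F_g,\Big\{F_h,\,H-\sum_{b\in C}\frac{|p_b|^2}{2m_b}\Big\}\Big\}.
$$

From now on $k=K$. We associate to $g$ its Taylor series
$$
\hat g_w=\sum_{|\alpha|\ge1}\overline{\partial_{q_w}^\alpha g_w}\;\frac{t^\alpha}{\alpha!}\in\mathcal A.\tag{4.2}
$$
The closed $K$-span $\mathcal B$ of $\{\hat g:g\in\Psi\}$ is a subalgebra of $\mathcal A^S$. Discarding from $\overline{dF_g}$ the terms in $dq_b$, $b\in C$, we obtain that
$$
\sum_{w\in S}m_w\nabla h_w(0)\cdot dq_w\quad\text{is an admissible covector for every }h\in\mathcal B.\tag{4.3}
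$$

If $V_{vc}$ is strongly anharmonic, then $\pi_v\mathcal B=\mathcal A$. To see this, fix $N$. By Proposition 4.6, there are elements of $\Psi$ for which the derivatives $\partial^\alpha_{q_v}g_v$, $1\le|\alpha|\le N$, form a square matrix that is invertible at $x$. This matrix is then invertible over $K$. So the closed space $\pi_v\mathcal B$ is dense.

**Case $\pi_v\mathcal B=\mathcal A$.** If $[v]=\{v\}$, then Proposition 4.7 and (4.3) show that $v$ is controlled. Hence there is a $w\in[v]\setminus\{v\}$. Comparing the components of the $\hat g^{b,i}$, we see that (4.1) holds as an identity in $K$ for all $|\alpha|\ge2$, and in particular at $x$. Applying $X_H$ to this identity with $b=c$ gives
$$
\overline{\nabla\partial^\alpha V_{vc}}\cdot\overline{(\dot q_v-\dot q_w)}=0\qquad(|\alpha|\ge2).
$$
At $x$, the vectors $\nabla\partial^\alpha V_{vc}$ are the columns of the matrices in Definition 2.2. Their span is non-zero and invariant under these matrices, so it is $\mathbb R^d$. Their images therefore span $K^d$. Thus $v$ and $w$ are locked, and (i) holds.

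**Case $\pi_v\mathcal B\ne\mathcal A$.** Here $V_{vc}$ is not strongly anharmonic, so $d=1$. Let $S_2=\{u\in S:\pi_u\mathcal B\ne\mathcal A\}$. By Proposition 4.7, $\mathcal B$ is stable under multiplication by $\mathbf 1_{S_2}$.

For $u\in S_2$ and $b\in C$, Lemma 4.5(iii) gives $V_{ub}^{(j)}\in I$ for all $j\ge4$. Using the last assertion of Lemma 3.1 twice, we find *real* numbers $\kappa^b_u$ and $\beta^b_u$ with
$$
m_u^{-1}\overline{V_{ub}'''}=\kappa_u^b,\qquad m_u^{-1}\overline{V_{ub}''}=\kappa^b_u(\bar q_u-\bar q_b)+\beta^b_u.
$$
Thus $\mathcal B$ contains the tuple $h^b$ that vanishes outside $S_2$ and is given on $S_2$ by
$$
h^b_u=\kappa^b_u\big(t^2/2+(\bar q_u-\bar q_b)t\big)+\beta^b_ut.
$$
For any $\lambda\in K^S$ we have, componentwise,
$$
(\lambda h^b)*h^b=2\lambda\kappa^bh^b,\qquad(\lambda t)*h^b=\lambda\kappa^bt.\tag{4.4}
$$

Let $\kappa=\kappa_v^c$, which is non-zero because $V_{vc}$ is anharmonic, and let $\mathcal T=\{u\in S_2:\kappa^c_u=\kappa\}$. The first identity in (4.4) and polynomial interpolation give $h^c\mathbf 1_{\mathcal T}\in\mathcal B$. Differentiating gives $t\mathbf 1_{\mathcal T}\in\mathcal B$. By (4.3), $\mathcal T$ is a cluster, with $a_u=-\beta^c_u/\kappa$.

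In the same way, the second identity in (4.4) gives $t\mathbf 1_{\mathcal T'}\in\mathcal B$, where
$$
\mathcal T'=\{u\in\mathcal T:\kappa^b_u=\kappa^b_v\text{ for all }b\in C\}.
$$
Since $v$ is not controlled, $\mathcal T'$ contains some $w\ne v$, and (ii) holds. ∎

Cubic springs alone cannot break up a cluster. For this we use the other forces acting on it.

**Lemma 4.8.** *Let $d=1$, let $\mathcal T$ be a cluster, and set $W_w=U_w+\sum_{u\notin\mathcal T}V_{wu}$ for $w\in\mathcal T$. Suppose that $v\in\mathcal T$ is locked to no other particle, and that $\partial_{q_v}^jW_v\ne0$ at $x$ for some $j\ge4$. Then $v$ is controlled.*

*Proof.* By taking time derivatives, we see that $P=\sum_{\mathcal T}p_w$, $D=\sum_{\mathcal T}y_wp_w$ and $\dot D$ are admissible. Note that $\dot D$ equals $\sum_{\mathcal T}p_w^2/m_w$ plus a function of $q$.

Let $\Phi$ be the space of tuples $g=(g_w)_{w\in\mathcal T}$ such that $g_w$ is a smooth function of $q_w$ and $(q_u)_{u\notin\mathcal T}$, and $F_g=\sum_{\mathcal T} m_wg_w$ is admissible. Write $g'_w=\partial_{q_w}g_w$. Since
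$$
\{F_g,P\}=F_{g'},\qquad\{F_g,D\}=F_{yg'},\qquad\{F_g,\{F_h,\dot D\}\}=2F_{g'h'},
$$
the tuples $g'$, $yg'$ and $g'h'$ are in $\Phi$ whenever $g$ and $h$ are. The space $\Phi$ contains $(y_w^2)$. It also contains $(m_w^{-1}W_w')$, because the internal forces cancel in $\dot P$.

The series (4.2) of the elements of $\Phi$ span a dense subspace of a subalgebra $\mathcal B\subset\mathcal A^{\mathcal T}$. By Lemma 4.5(iii), $\pi_v\mathcal B=\mathcal A$. The series of $y_w^2$ is $t^2+2\bar y_wt$, and $\bar y_w=\bar y_v$ would lock $w$ to $v$. Hence $[v]=\{v\}$.

By Proposition 4.7, there are $g,h\in K\otimes_{\mathbb R}\Phi$ whose series agree up to degree 2 with $t\mathbf 1_{\{v\}}$ and $\frac12t^2\mathbf 1_{\{v\}}$. We extend all operations $K$-linearly, treating the coefficients in $K$ as constants, and put
$$
r=(g'h')'=g''h'+g'h''.
$$
Both $r$ and $yr$ belong to $K\otimes\Phi$, and $\bar r_v=1$. For $w\ne v$, all four factors in $r_w$ vanish in $K$, so $\bar r_w=0$ and $\overline{dr_w}=0$. Therefore
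$$
\overline{dF_{yr}}-\bar y_v\overline{dF_r}=\sum_{w\in\mathcal T}m_w\big(\bar r_w\,dq_w+(\bar y_w-\bar y_v)\overline{dr_w}\big)=m_v\,dq_v
$$
is an admissible covector. ∎

## 5 Controlling a network

We can now prove the main result.

**Theorem 5.1.** *Under Assumption 2.3, Hörmander's condition holds at $x$ if and only if no two particles are locked at $x$. In particular, it holds at every point where the velocities $p_v/m_v$ are pairwise distinct.*

*Proof.* Suppose that $v$ and $w$ are locked, and let $f$ be a component of $\dot q_v-\dot q_w$. By Lemma 3.1, the non-zero covector $df(x)$ annihilates $\mathcal M(x)$.

Conversely, suppose that no two particles are locked at $x=(q,p)$. Let $C$ be the set of all controlled particles, and assume that $C\ne\mathcal V$. One of the paths in Assumption 2.3 contains an edge $\{c,v\}$ with $c\in C$ and $v\notin C$. We apply Theorem 4.2 to this edge. Alternative (i) is excluded by hypothesis. Under Assumption 2.3(a), alternative (ii) is excluded as well.

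Under Assumption 2.3(b), let $\mathcal T$ be the cluster given by (ii). None of its particles is controlled. By Lemma 4.8 and analyticity, $s\mapsto W(q+s\mathbf 1_{\mathcal T})$ is a polynomial of degree at most 3. Again by analyticity, each $V_{uc}$ with $u\in\mathcal T$ is a cubic polynomial with third derivative $\kappa m_u$. Hence, for each real $\rho$,
$$
s\mapsto W(q+s\mathbf 1_{\mathcal T}+\rho\mathbf 1_{\{c\}})
$$
is a polynomial of degree at most 3, in which the coefficient of $s^2$ is
$$
\text{const}-\tfrac12\rho\,\kappa\sum_{u\in\mathcal T}m_u.
$$
Choose $\rho$ so that this coefficient is negative. The polynomial is then unbounded below, which is a contradiction. Thus $C=\mathcal V$. ∎

**Remark 5.2.** Take $d=1$, unit masses, polynomial interactions of degree at least 3, and any smooth pinning. In both alternatives of Theorem 4.2, $V''_{vb}$ and $V''_{wb}$ are translates of each other for all $b\in C$. In the language of [CE, Sect. 5], $v$ and $w$ are $C$-equivalent. So a neighbor that is alone in its $C$-equivalence class is controlled at every $x$. This gives Hörmander's condition for all the networks covered by the criterion of [CE].

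We next describe the points where locking occurs.

**Definition 5.3.** A *pattern* consists of offsets $a_v\in\mathbb R^d$ and a partition of $\mathcal V$ in which each bath particle is alone in its class. We write $v\sim w$ if $v$ and $w$ are in the same class, and we identify the pattern with the affine subspace
$$
\Sigma=\{q_v-a_v=q_w-a_w\text{ and }\dot q_v=\dot q_w\text{ whenever }v\sim w\}.
$$
The pattern is *balanced* if $\ddot q_v-\ddot q_w$ vanishes on $\Sigma$ whenever $v\sim w$. It is *balanced at* $x\in\Sigma$ if the restrictions of these functions to $\Sigma$ vanish to infinite order at $x$. The *trivial* pattern is $\Sigma=\Omega$.

For analytic potentials the two notions of balance coincide, and they say that $\Sigma$ is invariant under the dynamics. Balance is an identity between forces, and checking it requires no brackets.

Each pattern defines a *quotient network* with phase space $\Sigma$. Its particles are the classes $A$, with masses $M_A=\sum_{v\in A}m_v$ and positions $z_A=q_v-a_v$, $v\in A$. Its potential is $W|_\Sigma$, so its springs are
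$$
V_{AB}(z)=\sum_{v\in A,\,w\in B}V_{vw}(z+a_v-a_w).\tag{5.1}
$$

**Assumption 5.4 (no cancellation).** The graph is connected and $\mathcal V_*\ne\emptyset$. For all offsets and all disjoint sets $A,B$ joined by an edge, the potential (5.1) is strongly anharmonic.

For $d=1$, the condition on (5.1) holds if the springs are analytic and all satisfy $V(z)/z^2\to+\infty$ as $|z|\to\infty$. It also holds if they all satisfy $V''''>0$, as Toda springs do. In any dimension, it holds if each spring is a polynomial whose top-degree part is $\lambda|z|^{2l}$, where $\lambda>0$ and $l\ge2$ may depend on the edge. Indeed, this class is stable under (5.1), and for $d\ge2$ the top-degree part prevents $\partial_1\partial_2V$ from being constant in any orthonormal frame.

**Theorem 5.5.** *Under Assumption 5.4, for each $x$ there is a smallest pattern $\Sigma_x\ni x$ that is balanced at $x$, and*
$$
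\mathcal M(x)=T_x\Sigma_x.
$$
*In particular, if the potentials are analytic, Hörmander's condition fails exactly on the union of the non-trivial balanced patterns, and the network is controllable if and only if there is no such pattern.*

*Proof.* Partition $\mathcal V$ according to locking at $x$. A bath particle $c$ is locked to no other particle $w$, since $\partial_{p_c^1}(\dot q_c^1-\dot q_w^1)\ne0$. Taking as offsets the positions at $x$, we obtain a pattern $\Sigma_x\ni x$.

Let $\tilde X$ be the vector field obtained from $X_H$ by replacing the acceleration of each particle by the mass-weighted average over its class. It is tangent to $\Sigma_x$, where it is the Hamiltonian vector field of the quotient network. The coefficients of $\tilde X-X_H$ are linear combinations of the $\ddot q_v-\ddot q_w$ with $v\sim w$, so they belong to $I_x$. Hence $\tilde X$ and $X_H$ induce the same derivation of $C^\infty(\Omega)/I_x$, and replacing one by the other changes none of the numbers $(Y_1\cdots Y_kf)(x)$. Marking the objects of the quotient network by a tilde, we get
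$$
\mathcal M(x)=\tilde{\mathcal M}(x),\qquad f\in I_x\iff f|_{\Sigma_x}\in\tilde I_x.
$$

In particular, no two classes are locked in the quotient. The quotient satisfies Assumption 2.3(a), so Theorem 5.1 gives $\tilde{\mathcal M}(x)=T_x\Sigma_x$.

All vector fields on $\Sigma_x$ are therefore admissible for the quotient, and they preserve $\tilde I_x$ by Lemma 3.3. So the elements of $\tilde I_x$ vanish to infinite order at $x$. This shows that $\Sigma_x$ is balanced at $x$.

Finally, let $\Sigma$ be any pattern that is balanced at $x$, and let $I'$ be the ideal of functions whose restriction to $\Sigma$ vanishes to infinite order at $x$. Each generator is tangent to $\Sigma$ up to a vector field with coefficients in $I'$. Thus the generators preserve $I'$, and $I'\subset I_x$. Particles in the same class of $\Sigma$ are therefore locked at $x$, which means that $\Sigma_x\subset\Sigma$. ∎

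## 6 Steady states

We use the following classical theorem [Bo], [AS, Ch. 8]. Consider a control-affine system with unrestricted controls on a connected manifold. If its vector fields are bracket generating and the recurrent points of its drift are dense, then any point can be steered to any other by a piecewise constant control.

**Theorem 6.1.** *Suppose that Assumption 2.3(b) holds and that the sets $\{H\le E\}$ are compact. Let $\Omega_0$ be the set of points where no two particles are locked.*

*(i) The set $\Omega_0$ is open, connected, of full Lebesgue measure, and invariant under (2.1) and (2.2). The system (2.2) can be steered between any two of its points.*

*(ii) At most one invariant probability measure of (2.1) is carried by $\Omega_0$. If it exists, it has full support and a smooth density on $\Omega_0$. In particular, there is at most one absolutely continuous invariant probability measure.*

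*(iii) Suppose also that Assumption 5.4 holds. Then every ergodic invariant probability measure is carried by one of the sets $\Sigma^\circ=\{x:\Sigma_x=\Sigma\}$, with $\Sigma$ balanced. Each of these sets carries at most one.*

*(iv) Suppose further that all baths have the same temperature $T$ and that $W$ grows at least linearly. Then the ergodic measures are exactly the Gibbs measures $Z_\Sigma^{-1}\exp(-H/T)\,d\mathrm{Leb}_\Sigma$ on the balanced patterns. The steady state is unique if and only if the network is controllable.*

*Proof.* (i) The set where $v$ and $w$ are locked is the common zero set of the analytic functions $Y_1\cdots Y_k(\dot q_v-\dot q_w)$. It is closed. By Lemma 3.1 and Taylor expansion in time, it is invariant in both time directions under $X_H+u\cdot\partial_p$ and $X_0+u\cdot\partial_p$, for every constant control $u$.

The solutions of (2.1) do not explode, since the generator of the process applied to $H$ is bounded above. As the noise is additive, they depend continuously on the initial point and on the path $\omega$. Approximating $\omega$ by piecewise linear paths shows that a solution lying in $\Omega\setminus\Omega_0$ at one time lies there at all times. The same argument applies to (2.2). Thus $\Omega_0$ is invariant.

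We have $\Omega\setminus\Omega_0\subset N\times\Pi$, where $N$ is the set of $q$ at which two accelerations agree, and $\Pi$ is the set of $p$ at which two velocities agree. Both are finite unions of proper analytic subsets, since $\ddot q_v\equiv\ddot q_w$ would make $W$ constant along a line. The complement of $N\times\Pi$ is therefore dense and of full measure. It is connected, because each slice $\{q\}\times\mathbb R^{d|\mathcal V|}$ with $q\notin N$ meets each slice $\mathbb R^{d|\mathcal V|}\times\{p\}$ with $p\notin\Pi$. Hence $\Omega_0$ is connected.

By Poincaré recurrence, the recurrent points of $X_H$ are dense. Theorem 5.1 and the theorem quoted above give controllability on $\Omega_0$.

(ii) Let $x\in\Omega_0$ and let $O\subset\Omega_0$ be open and non-empty. By (i), continuous dependence, and the full support of Wiener measure, there is a time at which the process is in $O$ with positive probability, for all starting points near $x$. So every invariant probability measure on $\Omega_0$ has full support. By Hörmander's theorem [Hö] it has a smooth density on $\Omega_0$, and this density is positive on a dense open set. Two such measures cannot be mutually singular. Hence $\Omega_0$ carries at most one ergodic measure, and (ii) follows by ergodic decomposition.

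(iii) Balanced patterns are invariant in both time directions, so $\Sigma_x$ is constant along trajectories. The partition and the offset differences that define it are Borel functions of $x$. Thus $\Sigma_x$ is almost surely constant under an ergodic measure. On a balanced pattern $\Sigma$, the process is that of the quotient network, whose unlocked set is $\Sigma^\circ$. We apply (ii) to this quotient.

(iv) The Gibbs measure of each quotient network is invariant, and it is carried by $\Sigma^\circ$ by (i). We conclude with (iii) and Theorem 5.5. ∎

## 7 Examples

**Example 7.1 (two branches).** Let the only bath particle $c$ carry two branches $c-v_1-v_2$ and $c-v_3-v_4$. When the two springs at $c$ are equivalent, this network is left undecided in [CE, Sect. 7]. Take unit masses and analytic potentials satisfying Assumption 5.4.

Differentiating the balance identities shows that particles in the same class are adjacent to the same other classes. The only possible non-trivial partition is therefore $\{c\},\{v_1,v_3\},\{v_2,v_4\}$. Let $E_1$ and $E_2$ be the potential energies of the two branches, including their springs to $c$. By Theorem 5.5, the network is uncontrollable if and only if there are $\delta,\delta'$ such that
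$$
E_1(q_c,s,s')-E_2(q_c,s+\delta,s'+\delta')\quad\text{depends only on }q_c.
$$
If $d=1$, all springs are $z^4$ and all pinning potentials are $z^2$, then Theorem 6.1 shows that there are exactly two ergodic steady states.

For identical oscillators, only the graph matters. A partition of $\mathcal V$ is called *almost equitable* if, for any two distinct classes $A$ and $B$, all vertices of $A$ have the same number of neighbors in $B$.

**Corollary 7.2.** *Consider a connected network with $\mathcal V_*\ne\emptyset$, equal masses, and the same smooth pinning potential at every vertex. Let all the springs be the same even polynomial $V$, with top-degree part $\lambda|z|^{2l}$, $\lambda>0$, $l\ge2$. The network is controllable if and only if the only almost equitable partition in which each bath particle is alone is the partition into singletons.*

*Proof.* Since $\nabla V(0)=0$, such a partition with zero offsets is a balanced pattern. Conversely, consider a pattern that is balanced at some point. Let $v,w$ be in a class $A$, and let $B\ne A$ be another class. Differentiating $\ddot q_v-\ddot q_w$ with respect to $z_B$ gives the polynomial identity
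$$
\sum_{u\in B:\{u,v\}\in\mathcal E}\nabla^2V(z+a_v-a_u)=\sum_{u\in B:\{u,w\}\in\mathcal E}\nabla^2V(z+a_w-a_u).
$$
Comparing top-degree parts shows that the two sums have the same number of terms. Theorem 5.5 concludes the proof. ∎

The coarsest such partition can be computed in polynomial time (compare [ZCC]). Start with the bath singletons and one class containing all other particles. Then repeatedly split each class according to the numbers of neighbors in the other classes.

**Example 7.3 (a lattice with one bath).** Take an $L\times L'$ rectangular grid, $L,L'\ge2$, with potentials as in Corollary 7.2 and one bath at a corner. If $L=L'$, the diagonal reflection gives a non-trivial almost equitable partition.

Let $L\ne L'$. In an almost equitable partition, the graph distance to any singleton class is constant on each class, by induction on that distance. Since the grid is bipartite, no class contains an edge, so the degree is also constant on each class. The four corners have distinct distances to the bath, so they are singletons. A vertex is determined by its distances to the corners, so all classes are singletons.

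The lattice is thus controllable if and only if $L\ne L'$. The criteria of [CE] and [CEHR] control no particle of this network other than the bath particle.

## 8 Limitations and extensions

The additional hypotheses for cubic springs are needed.

**Example 8.1.** Let $d=1$, take unit masses, and attach three leaves to a bath particle $c$, with $V_{vc}(z)=z^3$ and $U_v(z)=-z^3$. Then
$$
W=U_c(q_c)-3q_c^3+3q_c^2\sum_vq_v-3q_c\sum_vq_v^2,
$$
where the sums run over the leaves. This is invariant under rotations of the three leaf coordinates about $(1,1,1)$. The corresponding angular momentum is conserved for all controls, so Hörmander's condition fails everywhere. Here $W$ is analytic but not bounded below.

Now take $U_c(z)=z^4$, and modify the other $U_v$ smoothly outside $[-1,1]$ so that they equal $z^4$ for large $|z|$. Then $W$ is confining but not analytic, and Hörmander's condition still fails on an open set.

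Theorem 5.1 allows cancellations between springs, but the description by patterns in Theorem 5.5 does not.

**Example 8.2.** Let $d=1$ and take unit masses. Join the bath particle $c$ to $v$ and $v'$ by springs $z^4$. Join a fourth particle $w$ to $v$ by $z^4$ and to $v'$ by $-z^4$. Let
$$
U_c=U_w=z^6,\qquad U_v=z^6-z^4,\qquad U_{v'}=z^6+z^4.
$$
The particles $v$ and $v'$ are locked on the invariant subspace
$$
\{q_v=q_{v'},\ p_v=p_{v'},\ q_w=p_w=0\}.
$$
Yet no non-trivial pattern is balanced. Differentiating the balance identities in $q_c$ shows that $w$ is alone in its class, and differentiating in $q_w$ then separates $v$ from $v'$.

Some anharmonicity is necessary, since in a harmonic network a normal mode can decouple without any locking [EZ, Ca]. Condition 2 of Definition 2.2 cannot simply be omitted either: if all potentials split along the coordinate axes, two particles can be locked in one coordinate only. We have no characterization for networks that are connected to the baths only through harmonic or split springs, or through cubic springs in dimension $d\ge2$. Some of these networks are covered by the following extension.

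**Remark 8.3.** The propagation rule of [CEHR] can be combined with ours. Suppose that $c$ and all its neighbors except possibly $v$ are controlled. Then all the $\partial^\alpha V_{vc}$, $|\alpha|\ge1$, are admissible. If their gradients span $\mathbb R^d$, then $v$ is controlled, even when the spring is harmonic. Theorem 5.1 therefore remains true if $\mathcal V$ can be reached from $\mathcal V_*$ by any succession of such steps and of steps along the springs allowed in Assumption 2.3.

## 9 Comparison with other commutator techniques

The walk through the graph, the double commutator and the interpolation in (4.4) are taken from [CE]. The product $*$ is their double commutator, written for potentials instead of forces. In the control of mechanical systems it is known as the symmetric product [LM], and the use of Poisson brackets of observables goes back at least to [vdS]. In [CE], this product isolates coefficients of polynomials, so it distinguishes neighbors that have different springs. Propositions 4.6 and 4.7 show that it also distinguishes neighbors that have the same spring but move differently.

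Lemma 3.3 is a formal version of the constancy of the rank along orbits in Nagano's theorem [Na]. That constancy is also used in [Sa], as is the recurrence argument of Section 6. A probabilistic counterpart of the latter is given in [Ha]. Proposition 4.7 follows the scheme of Goursat's lemma on subdirect products.

Balanced partitions and quotient networks come from the theory of coupled cell systems [SGP]. Symmetries are a known obstruction to the controllability of nonlinear networks [AG1], and generic equivariant systems are controllable within their symmetry strata [AL]. For linear Laplacian dynamics, the absence of non-trivial almost equitable partitions is necessary for controllability but not sufficient [ZCC, AG2]. Corollary 7.2 shows that it becomes sufficient for anharmonic springs, with no genericity assumption.

## Appendix A Spaces of symmetric matrices

**Lemma A.1.** *Let $J$ be a space of real symmetric $d\times d$ matrices that is stable under $(A,B)\mapsto AB+BA$ and has no non-trivial invariant subspace. Suppose that there is a cubic form $\chi\ne0$ with $\nabla^2\chi(a)\in J$ for all $a\in\mathbb R^d$. Then $J$ contains all symmetric matrices.*

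*Proof.* Let $a$ maximize $\chi$ on the unit sphere, and let $\mu=\chi(a)>0$. Then $\nabla\chi(a)=3\mu a$ and $\nabla^2\chi(a)a=6\mu a$. For unit vectors $b\perp a$, the second-order condition for a maximum gives $b\cdot\nabla^2\chi(a)b\le3\mu$. So $6\mu$ is a simple non-zero eigenvalue. Its projector $aa^{\mathsf T}$ is a polynomial in $\nabla^2\chi(a)$ without constant term, and therefore belongs to $J$.

For a subspace $F$, let $\mathrm{Sym}(F)$ be the span of the $ff^{\mathsf T}$, $f\in F$. Choose $F$ maximal with $\mathrm{Sym}(F)\subset J$. We have just shown that $F\ne0$.

Let $A\in J$, let $f\in F$ be a unit vector, and let $b$ be the component of $Af$ orthogonal to $F$. Modulo $\mathrm{Sym}(F)$, the matrix $ff^{\mathsf T}A+Aff^{\mathsf T}$ equals $B=fb^{\mathsf T}+bf^{\mathsf T}$, so $B\in J$. From
$$
B^2=|b|^2ff^{\mathsf T}+bb^{\mathsf T}
$$
we get $bb^{\mathsf T}\in J$. For $g\in F$ orthogonal to $f$, the symmetrized product of $B$ with $fg^{\mathsf T}+gf^{\mathsf T}$ is $gb^{\mathsf T}+bg^{\mathsf T}$. Hence $\mathrm{Sym}(F+\mathbb Rb)\subset J$, and $b=0$ by maximality. Thus $F$ is invariant under $J$, and $F=\mathbb R^d$. ∎
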